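\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\newcommand{\Ev}{\mathsf{E}}

\title{Rapidity-azimuth asymmetry of jet shape broadening in flowing matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The near-side transverse energy-energy correlator of a jet is studied analytically for a parton cascade in a locally isotropic medium with arbitrary flow. If the cascade conserves energy and particles are weighted by their energy fractions in the local rest frames, the widths in pseudorapidity and azimuth are exactly equal. With the usual transverse energy weights the squared widths differ at fourth order in the jet opening angle. This difference is calculated for any number of scatterings and emissions, without expanding in the flow velocity or its gradients. For scattering off comoving or ``slow'' constituents, and for a family of longitudinal flows joining these two cases, the correlator is wider in azimuth than in pseudorapidity at every jet rapidity, provided that harder partons are less affected by the medium. For Bjorken flow the full angular anisotropy of the correlator is found at leading order, together with a sharp lower bound on it that contains no transport coefficients.
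\end{abstract}

\maketitle

\section{INTRODUCTION}

Experiments at RHIC and the LHC now resolve the energy flow inside quenched jets in considerable detail. In particular, the in-jet energy-energy correlator, which is sensitive to the scales of the quark-gluon plasma~\cite{eec}, has been measured in Pb$+$Pb collisions~\cite{cms}. Differences between the broadening along and across the beam direction are expected to reveal the local anisotropy of the early plasma~\cite{rom,early,dmn}. To interpret such a signal one has to know what the flow of a locally isotropic medium does by itself.

Armesto, Salgado and Wiedemann~\cite{asw} modeled longitudinal flow by a shift of the scattering potential and found jets stretched in pseudorapidity. They also noticed that the Jacobian of the $\eta\times\varphi$ coordinates acts in the opposite direction. Lokhtin, Petrushanko, Sarycheva and Snigirev~\cite{lpss} simulated the near-side correlator in two scenarios. Scattering off comoving constituents gave a broadening independent of the jet rapidity, while scattering off ``slow'' constituents gave a broadening that grows with it. In both cases they reported no significant difference between the two widths, and they left open whether this was due to the observable or to their treatment of flow.

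It was later established that in the eikonal limit flow only rescales the transport coefficient $\hat q$~\cite{bms}. The first subeikonal correction is a drift along the flow. It is known at first order in opacity~\cite{ssv}, including first gradients~\cite{kmrs}, and to all orders in opacity for broadening in a uniform flow~\cite{adss}. First-order density gradients have been included in energy correlators~\cite{bmsad}. Flow-induced deformations of jets and of their wakes have also been studied in Refs.~\cite{ktv,sf,wyw}. The difference of the two widths, however, is a quadrupole, and in a locally isotropic medium it first appears at relative order $\theta^2$ in the opening angle. To our knowledge it has not been calculated for a cascade in a general flow, and its sign has not been established.

In this paper we carry out that calculation for Markov cascades of massless partons. We derive an exact symmetry law valid for every flow, Eq.~(\ref{exact}), and a formula for the leading asymmetry in every flow, Eq.~(\ref{master}). We then show that the broadening is not symmetric in either scenario of Ref.~\cite{lpss}, and that the sign is opposite to that of Ref.~\cite{asw}. For Bjorken flow we obtain the differential correlator, Eq.~(\ref{diff}), and the inequality (\ref{bound}).

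Three of our tools are borrowed. Lorentz transformations act conformally on the sphere of directions~\cite{penrose}, a fact often used for energy flow~\cite{hm}. Holomorphic functions of an isotropic planar random motion keep their mean values~\cite{levy}. Energy-weighted sums over a cascade can be represented by one tagged fragment~\cite{bertoin}.

\section{ENERGY CORRELATOR AND KINEMATICS IN A MOVING MEDIUM}

We write a massless momentum as $p=p_Tn(w)$, where
\[
n=(\cosh y,\cos\phi,\sin\phi,\sinh y),\qquad w=y+i\phi .
\]
The separation of two particles is $W=\eta+i\varphi=re^{i\psi}$, and the correlator is
\begin{equation}
\frac{d\Sigma_T}{d\eta\,d\varphi}=\frac1{\cal N}\,
\Ev\Big[\sum_{i\ne j}p_{Ti}p_{Tj}\,\delta^2(W-w_i+w_j)\Big].
\label{def}
\end{equation}
Here $\Ev$ is the event average and $\cal N$ normalizes the integral to one. The projections of Eq.~(\ref{def}) correspond to the two correlators of Ref.~\cite{lpss}, except that we normalize after averaging and impose any window on $W$ rather than around a jet axis. Averages over the distribution (\ref{def}) are denoted by $\langle\dots\rangle$. The asymmetry is
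\begin{equation}
A=\langle\varphi^2\rangle-\langle\eta^2\rangle=-{\rm Re}\,\langle W^2\rangle .
\end{equation}

Let $u(x)$ be the four-velocity of the medium, and define
\begin{equation}
\Omega=u\cdot n,\qquad D=\partial_y+i\partial_\phi,\qquad v=-D\ln\Omega .
\end{equation}
The energy of a parton in the local rest frame is $E=\Omega p_T$. For longitudinal flow $\Omega=\cosh\xi$ and $v=-\tanh\xi$, where $\xi$ is the rapidity of the parton relative to the fluid. Since $D^2n=n$, for every $u$ one has
\begin{equation}
D^2\Omega=\Omega,\quad D\frac1\Omega=\frac v\Omega,\quad
(D-2v)D\frac1\Omega=-\frac1\Omega .
\label{ident}
\end{equation}

In the local rest frame we describe a deflection by $\zeta=\tan(\vartheta/2)e^{i\alpha}$, where $\vartheta$ and $\alpha$ are the polar and azimuthal angles about the parent direction. For any two directions at a rest-frame angle $\vartheta$,
\[
n\cdot n'=\cosh\Delta y-\cos\Delta\phi=\Omega\,\Omega'(1-\cos\vartheta).
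\]
For neighboring directions this gives
\begin{equation}
|dw|=\frac{2\Omega\,|d\zeta|}{1+|\zeta|^2}.
\label{metric}
\end{equation}
Thus $\zeta\mapsto e^w$ is a conformal one-to-one map of the sphere. With a suitable orientation of $\alpha$, the change of $w$ is therefore
\begin{equation}
\Delta w=\ln\frac{1+a\zeta}{1-b\zeta}.
\label{mobius}
\end{equation}
The constants $a$ and $b$ depend on $u$ and on the parent direction, and the two singular points are the beam directions. For longitudinal flow $a=e^{-\xi}$ and $b=e^{\xi}$.

Taking $\partial_\zeta$ of the logarithm of Eq.~(\ref{metric}) at $\zeta=0$ gives $w''=-\bar v\,w'^2$. With $\theta=2\zeta$ and $\delta=w'(0)\zeta$ we have
\begin{equation}
\Delta w=\delta-\tfrac12\bar v\,\delta^2+O(\delta^3),\qquad |\delta|=\Omega|\theta| .
\label{local}
\end{equation}

\section{A MODEL FOR THE JET CASCADE}

The jet starts as one parton. Partons move along straight lines and interact independently of each other. An interaction, or vertex, of type $\mu$ occurs at the rate $\gamma(\mu;E,x)\,d\mu$ per unit local time $u\cdot dx$. It replaces the parton by daughters with local energies $z_j(\mu)E$ and deflections $\zeta_j$. We call the vertices \emph{conservative} if $\sum_jz_j=1$. Otherwise $\sum_jz_j\le1$, and the missing energy is absorbed by the medium. Several parton species are allowed.

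\emph{Local isotropy} means that the joint distribution of the $\zeta_j$ depends only on $\mu$, $E$, $x$ and is invariant under a common phase rotation. This is the structure of the leading-parton model used in Ref.~\cite{lpss} and of the multiple-branching cascade of Ref.~\cite{bdim} when they are applied in the local rest frame.

We assume that the medium has a finite lifetime and that the total rate and the number of daughters are bounded. All parameters depend smoothly on $x$ and $\ln E$, with bounded derivatives. Continuous drag and momentum diffusion are obtained as limits of frequent weak vertices.

Apart from the exact identities, our results concern \emph{narrow jets}. For given $\mu$, the kicks $\theta_j=2\zeta_j$ are then taken to be Gaussian with
\begin{equation}
\Ev[\theta_i\bar\theta_j]=2s_{ij},\qquad \Ev[\theta_i\theta_j]=0,\qquad s_{ij}=O(\epsilon^2).
\end{equation}
The $s_{ij}$ are real and $s_{ij}\le s_{ii}$, which allows independent kicks as well as daughters recoiling against each other. The label $\mu$ may include the variance itself. Hence all superpositions of Gaussians are covered, including $d^2\theta/(|\theta|^2+\theta_0^2)^2$ and $d^2\theta/|\theta|^2$ with smooth cutoffs. We expand only in the opening angle $\epsilon$.

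The results will be expressed through the \emph{collinear cascade}, in which all kicks are set to zero, so that every parton stays on the initial ray. Its event average is $\Ev_0$. The symbol $\langle\dots\rangle_0$ is the average over its final pairs with the normalized weight $p_{Ti}p_{Tj}$.

The ancestors of a pair separate at a unique vertex, where two branches $a=1,2$ begin. To each vertex $k$ at which a branch follows daughter $i$ we assign $C_k=\Omega_k^2s_{ii}$. At the separating vertex, where the other branch follows daughter $j$, we put instead $C_k=\Omega_k^2(s_{ii}-s_{ij})$. In both cases $C_k\ge0$ is the covariance, per component, of the kick with the displacement of this branch from the other one. Let
\begin{equation}
\sigma_a^2=\sum_{k\in a}C_k,\quad \sigma^2=\sigma_1^2+\sigma_2^2,\quad
\Lambda_a=\sum_{k\in a}C_kv_k .
\end{equation}
At lowest order $W$ is a sum of Gaussian kicks, so the correlator is $\langle G_\sigma\rangle_0$ with $G_\sigma=e^{-r^2/2\sigma^2}/2\pi\sigma^2$. Up to relative corrections $O(\epsilon^2)$,
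\begin{equation}
\langle\eta^2\rangle=\langle\varphi^2\rangle=\langle\sigma^2\rangle_0,\qquad
\langle r^4\rangle=8\langle\sigma^4\rangle_0 .
\label{lo}
\end{equation}

An energy-weighted sum over the descendants of a parton in this cascade is an average over a \emph{tag}. At each vertex the tag follows daughter $j$ with probability $z_j$ and is lost with probability $1-\sum_jz_j$.

Some of the inequalities require one more assumption.

\emph{Condition M: there is one parton species and, for each $\mu$, neither $\gamma$ nor the $s_{jj}$ increase with $E$.}

This holds for a gluon cascade with branching rate $\propto E^{-1/2}$, angular diffusion $\propto E^{-2}$, constant drag and absorption of soft partons.

We use it in the following way, in a medium whose rates depend on $x$ only through the proper time $\tau$. Take two tags with $E\ge E'$ at the same $\tau$, and suppose that between vertices $\ln E'$ falls at least as fast as $\ln E$. Give the second tag every vertex of the first, with the same $\mu$ and the same daughter. Give it also extra vertices at the rate $\gamma(E')-\gamma(E)\ge0$. Each tag then has its correct distribution, and $E\ge E'$ persists. The first tag is lost no earlier than the second. While both survive, each kick of the first is matched by a kick of the second with at least the same variance.

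\section{ANALYTICAL RESULTS AND DISCUSSION}

\emph{Exact symmetry in an arbitrary flow.}
Let the vertices be conservative, and let each disk $|\zeta|\le|\zeta_j|$ stay away from the beam directions. The kicks need be neither small nor Gaussian, and $\phi$ is followed continuously. Denote by $Z_i$ the product of the fractions $z$ along the ancestry of parton $i$. Then
\begin{equation}
\Ev\Big[\sum_{i,j}Z_iZ_j(w_i-w_j)^m\Big]=0,\qquad m=1,2,\dots
\label{exact}
\end{equation}

Indeed, the sum vanishes initially and changes only at vertices. At a vertex replace all $\zeta_j$ by $\lambda\zeta_j$. By Eq.~(\ref{mobius}), the sum after the vertex is holomorphic in $|\lambda|\le1$. Local isotropy lets us average it over $|\lambda|=1$, which gives its value at $\lambda=0$. There all daughters are collinear with the parent, and since $\sum_jz_j=1$ the sum equals its value before the vertex. This proves Eq.~(\ref{exact}).

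For $m=2$ the equation says that the $Z$-weighted widths in $\eta$ and $\varphi$ are equal, whatever the flow, the density profile and the opacity. The transverse energy of a parton is its $Z_i$ times the initial $p_T$ times the Doppler factors $\Omega^{\rm in}/\Omega^{\rm out}$ of its vertices. For a conservative cascade these factors are therefore the only source of asymmetry.

The same argument gives $\Ev[\Delta w]=0$ for a single scattering. A shifted potential~\cite{asw} violates this relation and so does not describe a locally isotropic medium.

The known drift is consistent with it. At midrapidity an elastic kick $q$ changes $p_T$ by ${\rm Re}(\bar vq)$ at first order. Take a spectrum $dN/dp_T=g/p_T$ and a finite, energy-independent $\Ev|q|^2$. At fixed \emph{final} $p_T$ the mean kick is then
\[
-\frac{p_T^2}{g}\frac{\partial}{\partial p_T}\frac{g\,v\,\Ev|q|^2}{2p_T^2}
=\frac{v\,\Ev|q|^2}{2p_T}\Big(2-\frac{p_Tg'}{g}\Big).
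\]
After an integration by parts this agrees with the gradient-free part of Eq.~(35) of Ref.~\cite{kmrs}.

\emph{The asymmetry in an arbitrary flow.}
We now consider narrow jets with the physical weights. Let $X=\Delta w_i-\Delta w_j$ for two daughters of one vertex, and let $F$ be a smooth function of their directions. Since $X$ is holomorphic in $\delta_i$ and $\delta_j$, the leading term of $\Ev[X^mF]$ comes from the part of $F$ of degree $m$ in $\bar\delta_i,\bar\delta_j$.

By Eq.~(\ref{local}), the coefficients of $\bar\delta_i$, $\bar\delta_i^2$ and $\bar\delta_i\bar\delta_j$ in $F$ are $D_iF/2$, $(D_i-2v)D_iF/8$ and $D_iD_jF/4$. At lowest order $\Ev[X\bar\delta_i]=2C_i$ and $\Ev[X\bar\delta_j]=-2C_j$. Wick's theorem then gives
\begin{align}
\Ev[XF]={}&(C_iD_i-C_jD_j)F+O(\epsilon^4),\nonumber\\
\Ev[X^2F]={}&\big[C_i^2(D_i-2v)D_i+C_j^2(D_j-2v)D_j\nonumber\\
&-2C_iC_jD_iD_j\big]F+O(\epsilon^6).
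\label{wick}
\end{align}
For $X=\Delta w_i$ the same formulas hold with $C_i=\Omega^2s_{ii}$ and $C_j=0$.

For a parton in the state $(x,E,w)$, let $U_m$ be the leading term of $\Ev[\sum_fp_{Tf}(w_f-w)^m]$, where $f$ runs over its final descendants. In particular $U_0=\Ev_0[\sum_fp_{Tf}]$. At a vertex write $w_f-w=\Delta w_j+(w_f-w_j)$ and apply Eq.~(\ref{wick}). Each daughter then contributes to the $m$th moment of its parent the amount
\begin{align}
V_0&=U_0,\qquad V_1=U_1+C\,DU_0,\nonumber\\
V_2&=U_2+2C\,DU_1+C^2(D-2v)DU_0 .
\label{V}
\end{align}
The right-hand sides refer to the daughter, and $D$ acts at fixed $x$ and $E$. The moments with $m=1,2$ vanish for a parton that does not interact again, so iteration gives
\begin{equation}
U_m=\Ev_0\Big[\sum_{\rm vertices}\sum_j(V_m-U_m)_j\Big],\qquad m=1,2 .
\label{U}
\end{equation}
This determines $U_1=O(\epsilon^2)$ from $U_0$, and then $U_2=O(\epsilon^4)$. Evaluating the sum on the collinear cascade causes a relative error $O(\epsilon^2)$, because the kicks have zero mean.

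We now sort the pairs in Eq.~(\ref{def}) by their separating vertex. The two branches evolve independently after it, and Eq.~(\ref{wick}) yields
\begin{align}
\langle W^2\rangle=\frac1{\cal N}\,\Ev_0\Big[\sum_{\rm vertices}\sum_{i\ne j}
\big(&V_2^iV_0^j+V_0^iV_2^j\nonumber\\
&-2V_1^iV_1^j\big)\Big]+O(\epsilon^6),
\label{master}
\end{align}
where $C$ takes its value for a separating vertex. Thus $A=O(\epsilon^4)$ in every flow, and its calculation reduces to collinear cascades along straight rays. The $O(\epsilon^6)$ remainder is understood from now on, also in the inequalities.

For conservative vertices $U_0=p_T=E/\Omega$. By Eq.~(\ref{ident}), $U_1/p_T$ is the tag average of $\sum_lC_lv_l$ over the later vertices, and Eq.~(\ref{master}) becomes
\begin{equation}
\langle W^2\rangle=\Big\langle\sum_a\sum_{k\in a}C_k\Big(\frac{2DU_1}{p_T}-C\Big)_k
-2\Lambda_1\Lambda_2\Big\rangle_0 .
\label{cons}
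\end{equation}

\emph{``Slow'' constituents.}
Let the flow be uniform, with rates that depend on $x$ only through the rest-frame time. The history of vertices and local energies is then independent of the angles and can be held fixed. Absorption merely multiplies the weights by constants, so Eq.~(\ref{cons}) applies to each history.

Since $C_l\propto\Omega^2$, we have $U_1=p_Tv\sum_lC_l\propto-D\Omega$. Equation~(\ref{ident}) gives $DU_1=-p_T\sum_lC_l$, and hence
\begin{equation}
\langle W^2\rangle=-\big\langle\sigma_1^4+\sigma_2^4+2v^2\sigma_1^2\sigma_2^2\big\rangle_0 .
\label{uniform}
\end{equation}
For a medium at rest and a jet of rapidity $y_J$ one has $v=-\tanh y_J$. Using $0\le4\sigma_1^2\sigma_2^2\le\sigma^4$ and Eq.~(\ref{lo}), we find
\begin{equation}
\frac{1+\tanh^2y_J}{16}\,\langle r^4\rangle\le A\le\frac18\langle r^4\rangle .
\label{slow}
\end{equation}
For forward jets the asymmetry is thus fixed by the fourth moment of the same correlator.

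The coefficient $1/8$ can be checked without any expansion. Put $h=[(1+a\zeta)(1-b\zeta)]^{1/2}$. Equations~(\ref{metric}) and (\ref{mobius}) give $p_T\propto E|h|^2/(1+|\zeta|^2)$ and $h\cosh(\Delta w/2)=1+(a-b)\zeta/2$. The function $h\,\Delta w^2$ starts at order $\zeta^2$, so the phase average gives
\begin{equation}
\Ev\Big[\sum_fp_{Tf}\,\Delta w_f^2\cosh\big(\overline{\Delta w_f}/2\big)\Big]=0 .
\end{equation}
This holds for any energy flow that is axially symmetric in some frame and confined to a cone excluding the beams. Expanding the hyperbolic cosine reproduces Eq.~(\ref{uniform}) with $\sigma_2=0$.

\emph{Comoving constituents.}
Let the flow be boost invariant~\cite{bjorken}, with a radial velocity $\beta$. We use the proper time $\tau$, the space-time rapidity $\eta_s$ and the transverse polar coordinates $\rho,\phi_s$. The jet is born at $t=z=0$ and moves outward along a radius. The vertices are conservative and the density profile is arbitrary. Here
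\[
v=-\frac{\sinh(y-\eta_s)+i\beta\sin(\phi-\phi_s)}{\cosh(y-\eta_s)-\beta\cos(\phi-\phi_s)}
\]
vanishes on the ray. Hence $\Lambda_a=0$, and in $DU_1$ the derivative acts only on $v_l$.

A tilt $(dy,d\phi)$ at vertex $k$ gives $y-\eta_s=(\tau_k/\tau_l)dy$ and $\phi-\phi_s=(\rho_k/\rho_l)d\phi$ at a later vertex $l$. Equation~(\ref{cons}) becomes
\begin{align}
A&=\Big\langle\sum_a\sum_{k,l\in a}C_kC_lK_{kl}\Big\rangle_0,\nonumber\\
K_{kl}&=K_{lk}=\frac{\tau_k/\tau_l-\beta_l\rho_k/\rho_l}{1-\beta_l},\qquad\tau_k\le\tau_l .
\label{comov}
\end{align}
For the spherical Hubble flow, $\beta=\rho/\tau$, this gives $K=1$. That is the result for a medium at rest, as it should be for a flow without shear.

For $\beta=0$ one has $0<K\le1$. Longitudinal expansion therefore reduces the azimuthal elongation but does not reverse it. For example, let the variance accumulate as $d\tau/\tau$ between $\tau_0$ and $\tau_f$, and put $\ell=\ln(\tau_f/\tau_0)$. The reduction factor is then $2(\ell-1+e^{-\ell})/\ell^2$, which is $0.34$ for $\tau_f/\tau_0=100$. Radial flow, in contrast, can make $K$ negative.

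\emph{Dependence on the jet rapidity.}
In the rest of the derivation the medium is a transversely uniform Bjorken fluid whose rates depend on $x$ only through $\tau$. In free flight $p_T$ and $\tau\sinh\xi$ are constant, so that
\begin{equation}
\frac{d\xi}{d\tau}=-\frac{\tanh\xi}{\tau},\qquad
\frac{d\ln E}{d\tau}=-\frac{\tanh^2\xi}{\tau}.
\label{free}
\end{equation}
Let the jet be born at $z=0$, $t=\tau_*$, with rapidity $y_J$. Along its ray
\begin{equation}
\Omega^2=1+(\tau_*/\tau)^2\sinh^2y_J .
\label{family}
\end{equation}
The limit $\tau_*\to0$ is the comoving scenario. The limit $\tau_*\to\infty$ at a fixed duration of the medium is the ``slow'' one. For energy-independent kicks, Eqs.~(\ref{lo}) and (\ref{family}) show that each contribution to the squared width is multiplied by a factor between $1$ and $\cosh^2y_J$.

For conservative vertices obeying Condition M, \emph{the asymmetry is positive for all $\tau_*$ and $y_J$}. To see this, insert $C_l=s_l\cosh^2\xi_l$ and $v_l=-\tanh\xi_l$ into $U_1$:
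\[
U_1(\tau,E,\xi)=-E\tanh\xi\;\Ev_{\rm tag}\Big[\sum_ls_l\frac{\tau}{\tau_l}\cosh\xi_l\Big].
\]
A larger $|\xi|$ increases every $|\xi_l|$ and, by Eq.~(\ref{free}), makes $E$ fall faster. The comparison of tags in Sec.~III shows that the average does not decrease with $|\xi|$. Therefore $DU_1=\partial_\xi U_1\le0$. Also $\Lambda_1\Lambda_2\ge0$, because $\xi$ keeps its sign along the ray. Equation~(\ref{cons}) now gives
\begin{equation}
A\ge\Big\langle\sum_a\sum_{k\in a}C_k^2\Big\rangle_0>0 .
\label{sign}
\end{equation}

The sign does not rely on Gaussian kicks. Suppose that the kicks at a vertex are real multiples of one variable of fixed modulus. The terms quadratic in the $C$'s of that vertex are then halved, and nothing else changes. Superposing such vertices gives any narrow angular spectrum.

As an explicit case, let a pair be created collinearly and then only diffuse, with an energy-independent $\hat q(\tau)$. Then $C_l=\hat q\,d\tau_l/2p_T^2$. At fixed $E$ one has $\partial\ln p_T/\partial\xi_k=-\tanh\xi_k$ and $\partial\xi_l/\partial\xi_k=\tanh\xi_l/\tanh\xi_k$. The asymmetry is $2\langle\Lambda_1\Lambda_2\rangle_0$ plus the double sum in Eq.~(\ref{comov}) with
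\begin{equation}
K_{kl}=\tanh\xi_k\tanh\xi_l+\frac{\tanh\xi_l}{\tanh\xi_k\cosh^2\xi_l}.
\end{equation}
This kernel tends to $\tau_k/\tau_l$ in the comoving scenario and to $1$ in the ``slow'' one.

\emph{The differential correlator.}
We finally take $\tau_*=0$, allow absorption, and find the whole leading anisotropy. Let $f(W)$ be smooth on the scale $\epsilon$ and odd under $\eta\leftrightarrow\varphi$, so that isotropic terms do not contribute to $\langle f\rangle$. We write $\partial_\pm=\partial_\eta\pm i\partial_\varphi$, $\nabla^2=\partial_+\partial_-$ and $\Box=\partial_\eta^2-\partial_\varphi^2$.

Follow the partons to $\tau=\infty$, where $\xi=0$ and $E=p_T$. The rates per unit $\tau$ depend only on $E$ and $\tau$. The angles therefore affect the history and the weights only through the redshift of $E$ in Eq.~(\ref{free}). At relative order $\epsilon^2$ there are two corrections, this redshift and the nonlinearity of Eq.~(\ref{mobius}). Each can be evaluated with the other neglected.

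At lowest order, for a fixed history, all angles are jointly Gaussian. The covariance of $\eta$ with $\xi$ on branch 1, or with $-\xi$ on branch 2, is
\begin{equation}
c_a(\tau)=\frac1\tau\sum_{k\in a,\ \tau_k<\tau}\tau_kC_k .
\end{equation}
We use Gaussian integration by parts. In the average of a polynomial times $f(W)$, each variable is shifted by its covariance with $W$ times the gradient acting on $f$, and the two factors are then averaged separately.

Consider first the nonlinearity. Equation~(\ref{mobius}) gives
\[
\Delta w=\theta+\tfrac12\xi^2\theta+\tfrac12\xi\theta^2+\tfrac1{12}\theta^3+O(\epsilon^5),
\]
where $\xi$ is taken just before the kick. The cubic terms $P$ of a kick on branch 1 change $f$ by ${\rm Re}(P\partial_-)f$. Branch 2 gives the same form after all its variables are reversed in sign.

The shifts are $\theta\to\theta+C\partial_+$ and $\xi\to\xi+c\,\partial_\eta$. Since $\Ev[\theta^2]=\Ev[\xi\theta]=0$, the terms linear in the shifts are proportional to $\nabla^2f$ and drop out. The terms cubic in the shifts give the operator
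\[
\nabla^2\big[\tfrac12(c^2C+cC^2)\partial_\eta^2+\tfrac1{12}C^3\Box\big].
\]
With $\partial_\eta^2=(\nabla^2+\Box)/2$, its anisotropic part is $[(c+C)^3-c^3]\nabla^2\Box/12$. Now $c_a$ jumps by $C$ at a kick, falls as $1/\tau$ between kicks, and vanishes at both ends. The sum over the kicks of a branch is therefore $\frac14\int(d\tau/\tau)\,c_a^3\,\nabla^2\Box$.

Consider next the redshift. During $d\tau$ it changes $\ln E$ by $-\xi^2d\tau/\tau$. Let ${\cal D}_a=E\,\partial/\partial E$, where $E$ is the energy of branch $a$ at time $\tau$. This derivative acts on the average over the later evolution of that branch, including its final weight $p_T$, with everything else held fixed.

Before the branches separate, $\xi$ is independent of $W$ and the correction is isotropic. After they separate, integration by parts replaces $\xi^2$ by $\Ev[\xi^2]+c_a^2\partial_\eta^2$. The anisotropic part is $-\frac12\int(d\tau/\tau)\,c_a^2{\cal D}_a\Box$.

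We add the two corrections and use $\Box G_\sigma=r^2\cos2\psi\,G_\sigma/\sigma^4$ and $\nabla^2G_\sigma=2\,\partial G_\sigma/\partial\sigma^2$. The anisotropic part of the correlator is
\begin{align}
\frac{d\Sigma_T^{\rm an}}{d\eta\,d\varphi}={}&-\frac{r^2\cos2\psi}{4}\sum_a\int_0^\infty\frac{d\tau}{\tau}\nonumber\\
&\times\Big\langle\Big[2c_a^2{\cal D}_a+c_a^3\,\frac{6\sigma^2-r^2}{\sigma^4}\Big]
\frac{G_\sigma}{\sigma^4}\Big\rangle_0 .
\label{diff}
\end{align}

Let $\chi(W)\ge0$ be a smooth window that is symmetric under $\eta\leftrightarrow\varphi$ and does not increase along rays from the origin. A rounded square or disk is an example. For independent standard normal variables $g_1,g_2$, define
\[
S(\sigma^2)=\tfrac14\,\Ev\big[(g_1^2-g_2^2)^2\,\chi(\sigma g_1+i\sigma g_2)\big].
\]
Then $S\ge0$ and $S'\le0$, and $S=1$ for $\chi=1$. Integration of Eq.~(\ref{diff}) gives
\begin{equation}
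\langle\chi\,(\varphi^2-\eta^2)\rangle=2\sum_a\int\frac{d\tau}{\tau}
\big\langle c_a^2{\cal D}_aS-c_a^3S'\big\rangle_0 .
\label{window}
\end{equation}
For $\chi=1$ and conservative vertices, ${\cal D}_a$ acts as unity. Moreover,
\[
I_a\equiv2\int\frac{d\tau}{\tau}c_a^2
=\sum_{k,l\in a}C_kC_l\frac{\min(\tau_k,\tau_l)}{\max(\tau_k,\tau_l)} .
\]
We thus recover Eq.~(\ref{comov}) with $\beta=0$ by a different derivation.

Now assume Condition M, and let all vertices lie between $\tau_0$ and $\tau_f$. The average on which ${\cal D}_a$ acts is $E$ times the tag average of $S$, with lost tags counted as zero. By the comparison in Sec.~III, this tag average does not decrease with $E$. Hence ${\cal D}_aS\ge S$ under the average. The term with $S'$ is nonnegative, so the right-hand side of Eq.~(\ref{window}) is at least $\langle S(I_1+I_2)\rangle_0$.

Let $c_f$ be the value of $c_a$ just after $\tau_f$. Then
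\[
\sigma_a^2=\int_{\tau_0}^{\tau_f}\frac{d\tau}{\tau}c_a+c_f,\qquad
I_a=2\int_{\tau_0}^{\tau_f}\frac{d\tau}{\tau}c_a^2+c_f^2 .
\]
The Cauchy-Schwarz inequality gives $\sigma_a^4\le(1+\ell/2)I_a$. Also $\sigma_1^4+\sigma_2^4\ge\sigma^4/2$, and at lowest order $4\langle\sigma^4S\rangle_0=\langle\chi(\varphi^2-\eta^2)^2\rangle$. We conclude that
\begin{equation}
\big\langle\chi\,(\varphi^2-\eta^2)\big\rangle\ \ge\
\frac{\big\langle\chi\,(\varphi^2-\eta^2)^2\big\rangle}{4\,[\,2+\ln(\tau_f/\tau_0)\,]} .
\label{bound}
\end{equation}

Both sides are moments of the same correlator, and the medium enters only through the logarithm of its lifetime. The constant cannot be improved. Equality is approached for $\chi=1$ by two conservative branches, each receiving kicks of variance $c$ at $\tau_0$ and $\tau_f$ and a variance $c\,d\tau/\tau$ in between. The results and their assumptions are collected in Table~\ref{tab}.

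\begin{table*}
\caption{\label{tab}Results for a locally isotropic cascade. The first row is exact. The others refer to narrow jets and hold up to $O(\epsilon^6)$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Flow & Further assumptions & Result\\ \hline
Arbitrary & conservative, weights $Z$, kick cones avoid the beams & equal widths, Eq.~(\ref{exact})\\
Arbitrary & none & Eq.~(\ref{master})\\
``Slow'' & spatially uniform medium & $(1+\tanh^2y_J)\langle r^4\rangle/16\le A\le\langle r^4\rangle/8$\\
Comoving, $\beta=0$ & conservative, any density profile & $\langle r^4\rangle/[8(2+\ell)]\le A\le\langle r^4\rangle/8$\\
Bjorken, any $\tau_*$, $y_J$ & transversely uniform, conservative, Condition M & $A>0$, Eq.~(\ref{sign})\\
Bjorken, $\tau_*=0$ & transversely uniform, Condition M & Eq.~(\ref{bound}), with absorption and a window\\
\end{tabular}
\end{ruledtabular}
\end{table*}

These results account for the near symmetry found in Ref.~\cite{lpss}, since the relative asymmetry is only $O(\epsilon^2)$. They also predict the sign of the residual difference. In Table I of that paper, $\langle\varphi^2\rangle$ exceeds $\langle\eta^2\rangle$ by $0.001$--$0.003$ in all eight cases with energy loss. This agreement is only qualitative. No errors are quoted there, one of the two cases without energy loss also shows a difference of $0.001$, and the window and normalization differ from ours.

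The calculation leaves out parton masses, hadronization, wide-angle medium response, the bias from the jet trigger, and interference between successive vertices. Color connection to the beams gives an asymmetry already in $pp$ collisions, and this must be taken into account before a comparison with data. We have not estimated the $O(\epsilon^6)$ terms for windows as large as $0.7$. For the quenching factor itself we add nothing to the known rescaling of $\hat q$~\cite{bms}.

\section{SUMMARY}

For a conservative cascade in a locally isotropic medium, the equality of the jet widths in pseudorapidity and azimuth is an exact law in any flow, provided the weights are local energy fractions. For the transverse energy-energy correlator it fails at fourth order in the opening angle, and Eq.~(\ref{master}) gives the difference for an arbitrary flow and any opacity.

Under the assumptions of Table~\ref{tab}, a longitudinally flowing medium leaves the correlator wider in azimuth. This is so for comoving constituents, for ``slow'' ones and for the flows between them, at every jet rapidity. In a Bjorken medium the anisotropy is given by Eq.~(\ref{diff}) and obeys the sharp bound (\ref{bound}). Within this description, an elongation in pseudorapidity requires some cause other than longitudinal flow, such as transverse flow, transverse inhomogeneity or a local anisotropy of the plasma.

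\end{document}
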